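\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{propositionA}{Proposition A}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Ordinary Surfaces Violating BMY]{Ordinary Surfaces Violating Bogomolov-Miyaoka-Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ordinary surface of general type in characteristic $p$ satisfies
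$c_1^2\leq 5c_2+6b_1$. We show that it need not satisfy the
Bogomolov-Miyaoka-Yau inequality $c_1^2\leq 3c_2$, and that the constant
$5$ is optimal. For each $\varepsilon>0$ and all large $p$, the ratios
$c_1^2/c_2$ of ordinary surfaces with torsion-free crystalline cohomology
are dense in $[2,5-\varepsilon]$. Our surfaces are abelian covers of
products of curves. Their ordinarity comes from a stability theorem for the
cokernel of Frobenius and from a construction of theta divisors on \'etale
covers.
\end{abstract}

\maketitle

\section{Introduction}

In 1977, Miyaoka \cite{M} and Yau \cite{Y} showed that $c_1^2\leq 3c_2$ for
complex surfaces of general type. In characteristic $p$, Szpiro \cite{Sz}
obtained counterexamples by Frobenius base change. Easton \cite{E} obtained
others, with $c_1^2/c_2$ unbounded, from abelian covers of the plane branched
along the $\mathbb F_p$-lines. In general one has only
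$K^2\leq 32\chi(\cO)$, by Gu, Sun and Zhou \cite{GSZ}. Langer \cite{L}
proved that $c_1^2\le 3c_2$ for surfaces that lift to $W_2(k)$, when
$p\geq 3$.

It has long been asked whether good behavior of the cohomology, with no
lifting, is enough to restore the inequality. Parshin \cite{Pa} suggested that
a reduced Picard scheme might suffice. Jang \cite{Ja} disproved this, and
Urz\'ua \cite{U} showed that the ratios $c_1^2/c_2$ of such surfaces are dense
in $[2,\infty)$. Stronger hypotheses do impose a bound. A smooth projective
variety is \emph{ordinary} if its sheaves of locally exact forms have no
cohomology. For a curve or a surface $X$, this means that Frobenius is
bijective on every $H^i(X,\cO_X)$. Using work of Ekedahl, Joshi \cite{Jo}
showed that
\begin{equation}\label{eq:five}
c_1^2\leq 5c_2+6b_1
\end{equation}
for ordinary surfaces, and also for surfaces with torsion-free crystalline
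cohomology and degenerate Hodge-de Rham spectral sequence. Terzi \cite{T}
studied the Bogomolov-Miyaoka-Yau inequality for ordinary fibered surfaces.
To our knowledge, no ordinary surface with $c_1^2>3c_2$ was known. Here we
show that the right constant is $5$, even when all of these hypotheses are
imposed at once.

Like Easton, we use abelian covers \cite{Pd}, and like Szpiro, we use
Frobenius to make the ratio large. Our fibers are covers of a fixed curve $C$.
Half of the branch points move by inseparable maps of large degree, and these
produce the violation. The other half move by separable maps of small degree,
and these prevent the family from being a Frobenius pullback. The difficulty
is to prove that the total space is ordinary. Following Raynaud \cite{R}, we
treat this as the vanishing of the cohomology of a vector bundle on the base
curve. We prove that the bundle is stable, and we then remove its cohomology
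by an \'etale base change and a twist.

We will use the following known results. All curves here are smooth and
projective over an algebraically closed field $k$ of characteristic $p$, and
$F$ is the absolute Frobenius. A sheaf is \emph{acyclic} if all its cohomology
vanishes.

\begin{propositionA}\leavevmode
\begin{enumerate}
\item {\rm(Faltings \cite{F})} If $\cG$ is a semistable bundle on a curve,
then $\cG\otimes W$ is acyclic for some bundle $W\neq0$.
\item {\rm(Shafarevich \cite{Sh})} The maximal pro-$p$ quotient of the
fundamental group of a curve is free, of rank equal to the $p$-rank. In
particular, \'etale Galois $p$-covers of ordinary curves are ordinary.
\item {\rm(Nakajima \cite{N})} For $p$ odd, every \'etale double cover of a
general curve is ordinary.
\item {\rm(Shepherd-Barron \cite{SB})} If $\cG$ is semistable on a curve of
genus $\gamma\geq1$, then
$\mu_{\max}(F^*\cG)-\mu_{\min}(F^*\cG)\leq(\rk\cG-1)(2\gamma-2)$.
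\item {\rm(Katz \cite{K})} For a smooth family of curves, the $p$-curvature
of the Gauss-Manin connection is, up to sign, the Frobenius pullback of the
Kodaira-Spencer map, viewed as a map between the graded pieces of the
conjugate filtration.
\end{enumerate}
\end{propositionA}

We prove the following.

\begin{theorem*}
For each $\varepsilon>0$ there is a $p_0$ such that the following holds over
every algebraically closed field of characteristic $p\geq p_0$. The ratios
$c_1^2(X)/c_2(X)$ are dense in $[2,5-\varepsilon]$ as $X$ ranges over the
nonsingular minimal surfaces of general type such that:
\begin{enumerate}
\item[i)] $X$ is ordinary;
\item[ii)] the crystalline cohomology of $X$ is torsion-free, the Hodge-de
Rham spectral sequence degenerates, and $h^{1,0}=h^{0,1}=b_1/2$; and
\item[iii)] $b_1<\varepsilon c_2$.
\end{enumerate}
\end{theorem*}

\paragraph{\bf Attribution:}
The filtration used in the proof of stability is the canonical filtration of
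\cite{JRXY,Su}. The row-reduced bases in Lemma \ref{lem:ode} are a standard
device from linear systems theory. The integrality argument in Lemma
\ref{lem:theta} is the one used to show that Iwasawa algebras of torsion-free
groups are domains \cite{AB}, and that lemma is modeled on Kielak's virtual
fibering theorem \cite{Ki}.

\section{The Construction}

Fix $0<\varepsilon<1$ and put $x=1+\varepsilon/4$. Choose $m\geq4$ so large
that $n=2^m-1-m$ satisfies $xn>2^m$, and that $2\cdot4^{-m}<\varepsilon$. Fix
$g\geq4n$; we will take it large in \S3. Finally, let $p$ be sufficiently
large. Constants implied by $O(\cdot)$ depend only on $\varepsilon,m,g$.

Let $(C,y)$ be a general pointed curve of genus $g$, embedded in $J=\Pic^0(C)$
with $y$ as origin. Let $\rho:\tilde C\to C$ be the pullback of $[2]:J\to J$,
an \'etale cover of degree $4^g$. Twisting the Poincar\'e bundle by a line
bundle from $\tilde C$, we get $\Lambda$ on $C\times\tilde C$ with
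\[
\Lambda|_{C\times\{a\}}\cong a,\qquad
\Lambda^2\cong\cO(\operatorname{graph}(\rho)-y\times\tilde C).
\]
For $\beta\in J$, let $\cE_\beta$ be the direct image on $\tilde C$ of
$K_C(y)\otimes\beta\otimes\Lambda$. By Riemann-Roch it has rank $g$ and slope
$4^{g-1}$.

\begin{lemma}\label{lem:picard}
The curve $\tilde C$ is ordinary, the gonality of $C$ exceeds $2n$, and
$\cE_\tau$ is semistable for every $\tau\in J$ of order $4$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition A(3). The other two are open
conditions and $p$ is large, so it suffices to prove them over $\mathbb C$.
There the gonality is classical. The moduli space of triples $(C,y,\tau)$ is
irreducible, so we need just one triple with $\cE_\tau$ semistable.

The bundle $\cE_\tau$ is an eigenspace of the Hodge bundle of a family of
$\ZZ/4$-covers of $C$. These covers have inertia of order $2$ at $\rho(a)$ and
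$y$, and contain the \'etale double cover given by $\tau^2$. Degenerate $C$ in
a one-parameter family to an irreducible rational curve $C_0$ with $g$ nodes,
choosing $\tau$ so that $\tau^2$ has monodromy $-1$ around each vanishing
cycle. After an alteration of the total space of the curves $\tilde C$, the
family of covers extends to a stable family. This total space maps to that of
the curves $C$. Nefness passes from a special fiber to a very general one, and
a bundle on a curve which is nef after subtracting its slope is semistable. So
it suffices to show that $\cE_\tau$, twisted by the pullback of the
$\mathbb Q$-divisor $-y/4$, is nef on each component $W$ of the special fiber.

If $W$ is contracted in $C_0$, this is the semipositivity of the Hodge bundle.
Otherwise $W$ maps with some degree $e$ to the normalization $\mathbb P^1$ of
$C_0$. The limiting covers are totally ramified over the nodes. After a finite
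cover of $W$, their normalizations are therefore
\[
w^4=(z-\xi)^2(z-y)^2\prod_{i=1}^g(z-a_i)^3(z-b_i),
\]
where $\xi$ is the moving point and $\{a_i,b_i\}$ are the preimages of the
nodes. The eigenspace has the basis
$\omega_i=\prod_{l\neq i}(z-a_l)\,dz/w$, and
\[
\|\omega_i\|^2=\text{const}\cdot\int_{\mathbb C}
\frac{\prod_{l\neq i}|z-a_l|^{1/2}}
{|z-\xi|\,|z-y|\,|z-a_i|^{3/2}\prod_l|z-b_l|^{1/2}}\,|dz|^2 .
\]
Hence $\|\omega_i\|$ is at most a constant times $|\xi-a_i|^{-1/4}$ near
$a_i$, and at most a constant times $|\xi|^{-1/2}$ near $\infty$. Elsewhere it
grows at most logarithmically. The norm of a nonvanishing local section of the
Hodge bundle is bounded below. So $\omega_i$ spans a line subbundle of degree
at least $e(\frac12-\frac14)=e/4$. These $g$ line bundles generate $\cE_\tau$
generically, which gives the required nefness.
\end{proof}

Let $G_0=(\ZZ/4)^m$. Let $I$ be the set of nonzero elements of $G_0[2]$ other
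than the $m$ standard basis vectors, so that $|I|=n$. Let
$\tilde C'\to\tilde C$ be a relative Frobenius morphism, and put
$\bT=(\tilde C')^I\times\tilde C^I$. We call the first $n$ coordinates
\emph{fast} and the last $n$ \emph{slow}. Each coordinate gives a map
$\bT\to C$. Denote the graphs of the fast maps by $\Gamma_i$ and those of the
slow maps by $\Sigma_i$, for $i\in I$. Pulling back $\Lambda$ along the two
coordinates with index $i$, and multiplying by $\cO(y)$, we get a line bundle
$L_i$ on $C\times\bT$ with $L_i^2\cong\cO(\Gamma_i+\Sigma_i)$.

Choose an embedding $\alpha\mapsto\tau_\alpha$ of the character group
$G_0^\vee$ in $J[4]$. Put $I_\alpha=\{i\in I:\alpha(i)=-1\}$ and
\[
L_\alpha=\tau_\alpha\otimes\bigotimes_{i\in I_\alpha}L_i,\qquad
\Sigma_\alpha=\sum_{i\in I_\alpha}\Sigma_i,\qquad
D_\alpha=\sum_{i\in I_\alpha}(\Gamma_i+\Sigma_i).
\]
These data define a $G_0$-cover of $C\times\bT$ with structure sheaf
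$\bigoplus L_\alpha^{-1}$. Its fibers over $\bT$ are connected, and its
inertia along $\Gamma_i$ and $\Sigma_i$ is generated by $i$. If $\alpha^2=1$,
then $I_\alpha$ is empty. Otherwise we call $\alpha$ \emph{moving}. In that
case $\tau_\alpha$ has order $4$, and $j=|I_\alpha|$ satisfies
$4\leq j\leq 2^{m-1}$. For moving $\alpha$,
\begin{equation}\label{eq:nontriv}
L_\alpha^{-1}(\Sigma_\alpha)\text{ has degree $0$ and is nontrivial on every
fiber $C$.}
\end{equation}
Indeed, suppose it were trivial. Taking fourth powers, twice the fast divisor
would be linearly equivalent to twice the slow divisor. By the gonality bound
the two divisors would be equal, and then $\tau_\alpha^2$ would be trivial.

Take a line bundle of degree $2g(\tilde C)+1$ on each factor of $\bT$. Let
$B_0\subset\bT$ be a general complete intersection curve for their exterior
product. By a dimension count, $B_0$ is smooth and connected, and at each of
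its points at most one pair of the $2n$ branch points coincides and at most
one slow map ramifies. By taking each equation to be a product of general
sections from the factors, we can specialize $B_0$ to a nodal union of
\emph{coordinate curves}. On each of these, one coordinate varies and the
others are fixed and general. This nodal curve is ordinary, so $B_0$ is too.

Let $B\to B_0$ be a general double cover of genus $h+1$. The slow maps
$B\to C$ all have the same degree $d$, which depends on neither $p$ nor $h$,
and the fast maps have degree $pd$. We choose
\[
h=\lceil xnpd/8\rceil .
\]
The curve $B$ is ordinary, as one sees by letting the branch points collide in
pairs. On $C\times B$ we have $\Gamma_i\cdot\Gamma_{i'}=2pd$ for $i\ne i'$,
and
\begin{equation}\label{eq:int}
\Gamma_i^2=(2-2g)pd,\qquad \Gamma_i\cdot\Sigma_{i'}=(p+1)d,\qquad
\Sigma_i\cdot\Sigma_{i'}=O(1).
\end{equation}

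Let $\cX\to C\times B$ be the induced cover, and let $f:C\times B\to B$ be the
projection. Then $\cX\to B$ is a family of nodal curves. Its set $\Delta$ of
singular values has $O(p)$ points. Let $V_\alpha$ be the $\alpha$-part of its
logarithmic de Rham bundle, with the Gauss-Manin connection $\nabla$, which
has simple poles along $\Delta$. The Hodge and conjugate filtrations give
exact sequences
\begin{gather*}
0\to E_\alpha\to V_\alpha\to M_\alpha\to0,\qquad
0\to F^*M_\alpha\to V_{\alpha^p}\to F^*E_\alpha\to0,\\
E_\alpha=f_*(K_C\otimes L_{\bar\alpha}),\qquad
M_\alpha=R^1f_*L_\alpha^{-1}=E_{\bar\alpha}^\vee .
\end{gather*}
The second sequence is horizontal for the canonical connections on Frobenius
pullbacks. The composite $F^*M_\alpha\to M_{\alpha^p}$ is the Frobenius map.

From now on $\alpha$ is moving. The bundles $E_\alpha$ and $M_\alpha$ have
rank $r=g-1+j$. Put $\lambda=\deg E_\alpha$ and $\mu=jpd/4$. The numbers
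$r,\lambda,\mu$ are the same for $\alpha$, $\bar\alpha$ and $\alpha^p$. Since
$xn>2^m\geq 2j$, both $\mu$ and $h-\mu$ are at least a positive constant
times $p$.

Let $\theta$ be the Kodaira-Spencer map of $E_\alpha$. The fast maps have zero
derivative. So at a general point, $\theta$ is computed as follows: evaluate a
section along each $\Sigma_i$, multiply by the derivative of the $i$th slow
map, and apply the connecting map of
$L_\alpha^{-1}\subset L_\alpha^{-1}(\Sigma_\alpha)$. That connecting map is
injective by \eqref{eq:nontriv}. Hence the kernel of $\theta$ is
\[
Z_\alpha=f_*(K_C\otimes L_{\bar\alpha}(-\Sigma_\alpha)).
\]

\begin{lemma}\label{lem:slopes}
Every subsheaf $N\subset E_\alpha$ satisfies
\[
\deg N\leq\mu\,(\rk N+\rk\theta(N))+O(1).
\]
Every quotient $Q$ of $E_\alpha$ satisfies $\deg Q\geq\mu\rk Q-O(1)$.
\end{lemma}

\begin{proof}
The sheaf $E_\alpha/Z_\alpha$ embeds in the direct sum of the line bundles
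$(K_C\otimes L_{\bar\alpha})|_{\Sigma_i}$. These have degree $2\mu+O(1)$ by
\eqref{eq:int}. So it suffices to show that
\[
\mu_{\max}(Z_\alpha)\leq\mu+O(1),\qquad\mu_{\min}(E_\alpha)\geq\mu-O(1).
\]
By \eqref{eq:nontriv}, both are pullbacks of vector bundles on $\bT$ whose
formation commutes with base change.

Consider a fast coordinate curve with index in $I_\alpha$. On it, the two
bundles are Frobenius pullbacks of the direct images of
$K_C\otimes\beta_1\otimes\Lambda$ and $K_C(jy)\otimes\beta_2\otimes\Lambda$.
Here $\beta_1,\beta_2\in J$ depend on the other coordinates, and both equal
$\tau_\alpha^{-1}$ when those coordinates are $0$. For general values,
$\cE_{\beta_1}$ and $\cE_{\beta_2}$ are therefore semistable by Lemma
\ref{lem:picard}. The first direct image is contained in $\cE_{\beta_1}$. The
second contains $\cE_{\beta_2}$, and the quotient is filtered by line bundles
of degree $4^g/2$. By Proposition A(4), on this curve
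$\mu_{\max}(Z_\alpha)\leq4^{g-1}p+O(1)$ and
$\mu_{\min}(E_\alpha)\geq4^{g-1}p-O(1)$.

On the remaining coordinate curves all Harder-Narasimhan slopes are $O(1)$.
Indeed the degrees are $O(1)$, and evaluation at general points of $C$ embeds
the bundles in sums of line bundles of degree $O(1)$.

A subsheaf on $B_0$ specializes to a subsheaf on the nodal curve with the same
rank and Euler characteristic. So $\mu_{\max}$ on $B_0$ is at most $O(1)$ plus
the sum of the values of $\mu_{\max}$ on the components. Apply this to
$Z_\alpha$ and $E_\alpha^\vee$, and pull back along the separable map
$B\to B_0$, which multiplies all slopes by $2$.
\end{proof}

\begin{lemma}\label{lem:flat}
Over any finite separable extension of $k(B_0)$, let $\tilde V$ be a
$\nabla$-stable subspace of $V_\alpha$ with $\tilde V\cap E_\alpha\neq0$. Then
\[
\dim\tilde V\geq r+\dim(\tilde V\cap E_\alpha).
\]
\end{lemma}

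\begin{proof}
Consider a smooth point of a curve in $\bT$ over which the cover is smooth,
with local parameter $t$. Trivialize $V_\alpha$ modulo $t^p$ by horizontal
sections. We will show that the following holds at a general point of $B_0$:
\begin{itemize}
\item[($*$)] for every constant subspace $W$ of dimension $r$, the determinant
of $E_\alpha\oplus W\to V_\alpha$ is nonzero modulo $t^{r^2+1}$.
\end{itemize}
This implies the lemma. Indeed, $\tilde V$ extends to a subbundle near such a
point, and this subbundle is constant modulo $t^p$. If the inequality fails,
choose $W$ containing $\tilde V$ or contained in it. The determinant then
vanishes.

Since the Grassmannian is proper, ($*$) is an open condition on the curve and
the point. So we may check it at a general point of a slow coordinate curve
with index $i\in I_\alpha$. Suppose that a section $e$ of $E_\alpha$ vanishes
to exact order $l$ along $\Sigma_i$. As a differential form it has order
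$l-\frac12$ there, and $l-\frac12\neq0$ in $k$ because $l\leq2g-2+j$. If
$l\geq1$, then $\nabla e$ lies in $E_\alpha$ and vanishes to exact order
$l-1$. If $l=0$, then $\theta(e)\neq0$.

It follows that $E_\alpha$ has a basis $e,\nabla e,\dots,\nabla^{r-1}e$, and
that it contains no nonzero $\nabla$-stable subspace. The same is true of its
annihilator $E_{\bar\alpha}$. Hence $e,\dots,\nabla^{2r-1}e$ is a basis of
$V_\alpha$. The determinant in ($*$) is now the Wronskian of $r$ functions
with distinct vanishing orders less than $2r$. As $p$ is large, it vanishes to
order at most $r^2$.
\end{proof}

Apply Lemma \ref{lem:flat} to $F^*M_\alpha\subset V_{\alpha^p}$. It shows that
the Frobenius map $F^*M_\alpha\to M_{\alpha^p}$ is generically an isomorphism.
Thus the general fiber of $\cX\to B$ is ordinary, and in particular so are the
fibers at the ramification points of $B\to B_0$. We obtain an inclusion
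$M_\alpha\subset F_*M_{\alpha^p}$, and we define
\[
\cB_\alpha=F_*M_{\alpha^p}/M_\alpha .
\]
Both terms have Euler characteristic $-\lambda-rh$, so $\chi(\cB_\alpha)=0$.

\begin{lemma}\label{lem:sat}
The sheaf $\cB_\alpha$ is locally free.
\end{lemma}

\begin{proof}
Fix a point of $B$ with parameter $t$. Put $Y=C\times\Spec k[t]/(t^p)$ and
$L=L_{\alpha^p}$. We must show that the $p$th power map
$H^1(C,L_\alpha^{-1})\to H^1(Y,L^{-1})$ is injective. This is clear if the
fiber is ordinary, so we may assume that $B\to B_0$ is \'etale at the point.
Since $j\geq4$, some $\Sigma_i$ with $i\in I_\alpha$ is then \'etale over $C$
at this fiber and meets no other slow curve there.

Let $(u_{ab})$ be a cocycle with $u_{ab}^p=v_a-v_b$ on $Y$. We differentiate
sections of $L^{-1}$ as functions on the cover. The fast curves have local
equations killed by $\partial_t$. So the $\partial_tv_a$ glue to a section of
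$L^{-1}(\Sigma_\alpha)$ on $Y$, which is zero by \eqref{eq:nontriv}. The
differentials of the $v_a$ along $C$ glue to a section $\omega$ of
$K_C\otimes L^{-1}(D_\alpha)$ with $\partial_t\omega=0$.

Near $\Sigma_i$, write
$\omega=\sum_{l\geq0}s_l(t)(z-\varphi(t))^{l-1/2}\gamma^{-1/2}dz$. Here
$z=\varphi(t)$ is the equation of $\Sigma_i$, with $\varphi'(0)\ne0$, and
$\gamma$ is an equation of the fast divisor. Then
$(l-\frac12)\varphi's_l=s_{l-1}'$, with $s_{-1}=0$. So $s_l=0$ for
$l\leq(p-1)/2$. Since $p$ is large, this forces $\omega=0$ for reasons of
degree.

Thus $v_a=u_a^p$ for rational sections $u_a$ of $L_\alpha^{-1}$ on $C$. The
divisor $D_\alpha$ has multiplicities at most $2$ on the fiber, so
$L_\alpha^{-p}\to L^{-1}$ vanishes there to order at most $p-1$. Hence the
$u_a$ are regular, and $u_{ab}=u_a-u_b$.
\end{proof}

\section{Results}

The main step toward ordinarity is the following.

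\begin{proposition*}
For every moving character $\alpha$, the bundle $\cB_\alpha$ is stable.
\end{proposition*}

We first fix notation for the proof. Write
\[
M'=M_\alpha,\quad M=M_{\alpha^p},\quad E=M^\vee=E_{\bar\alpha^p},\quad
V=V_{\bar\alpha^p}.
\]
Suppose that $\cS$ is a subbundle with
$M'\subsetneq\cS\subsetneq F_*M$ and that
\[
\Phi:=\chi(\cS)-\chi(M')\geq0 .
\]
We will derive a contradiction.

The bundle $F^*F_*M$ is the bundle of $(p-1)$-jets of $M$. It is filtered with
quotients $M\otimes K_B^i$ for $0\leq i<p$. The induced filtration on $F^*\cS$
has quotients $S_i\otimes K_B^i$ with $S_i\subset M$. The canonical connection
gives $S_i\subset S_{i-1}$. The ranks of the $S_i$ therefore form a Young
diagram: $\rk S_i$ is the number of columns of length greater than $i$. There
are at most $r$ columns. If $\ell$ runs over their lengths, Riemann-Roch gives
\begin{equation}\label{eq:columns}
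p\,\chi(\cS)=\sum_{i=0}^{p-1}\deg S_i-h\sum\ell(p+1-\ell).
\end{equation}

By Lemma \ref{lem:slopes}, $\deg S_i\leq0$ and
$\chi(\cS)\geq-\lambda-rh\geq-3rh$. So $\ell(p+1-\ell)\leq3rp$ for every
column. Each column is thus either \emph{short}, with $\ell\leq6r$, or
\emph{long}, with $\ell>p-6r$. Let $r-s$ be the number of long columns, and put
\[
a=\sum_{\rm short}\ell,\qquad b=\sum_{\rm long}(p-\ell),\qquad R=9r .
\]
Then $\rk\cS=p(r-s)+a-b$. For $6r\leq i\leq p-6r$, the $S_i$ all have the same
annihilator $N\subset E$, a subbundle of rank $s$. So
$\deg S_i\leq\deg N-\lambda$ for these $i$, and \eqref{eq:columns} shows that
$\deg N=O(p)$. Using \eqref{eq:columns} again, we get
\begin{equation}\label{eq:crude}
\Phi\leq\deg N+\frac1p\sum_{i<R}\deg S_i+h(s-a-b)+O(1).
\end{equation}

To bound $a+b$ we pass to the generic point. Let $\KK=k(B)$, let
$\partial=d/dt$ for a separating element $t$, and let $\cD=\KK[\partial]$.
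This is a left and right Euclidean domain. Elements of $\cD\otimes_\KK E$ are
differential operators $M\to\KK$, with leading coefficients in $E$. The
generic fiber of $\cS$ is a $\KK^p$-subspace of $M$. Let
$\cQ\subset\cD\otimes E$ be the left submodule generated by the operators of
order less than $R$ that kill $\cS$. Let $\cQ^*$ be its saturation, so that
$U=\cQ^*/\cQ$ is the torsion submodule of $(\cD\otimes E)/\cQ$. Put
$u=\dim_\KK U$.

\begin{lemma}\label{lem:ode}
The module $\cQ$ is generated in order at most $6r$. The module $\cQ^*$ has a
basis $Q_1,\dots,Q_s$ whose leading coefficients form a basis of $N$. If $d_i$
is the order of $Q_i$, then
\[
a+b\geq2\sum d_i+u .
\]
Moreover $\partial^pU=0$.
\end{lemma}

\begin{proof}
For $i<R$, the coefficients of $\partial^i$ in the operators of order at most
$i$ that kill $\cS$ form the annihilator of $S_i$. These spaces increase to
$N$. Choose a basis of $N$ adapted to this flag and lift it. We obtain a basis
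of $\cQ$ with independent leading coefficients and with orders $e_i\leq6r$,
where $\sum e_i=a$.

The same procedure gives a basis of $\cQ^*$ with independent leading
coefficients. It has $s$ elements, because $\cQ^*$ has the same rank as $\cQ$.
Its leading coefficients therefore span $N$, and $d_i\leq6r$. For $l\geq6r$,
the operators of order at most $l$ in $\cQ$ have codimension $a-\sum d_i$ among
those in $\cQ^*$. Hence $u=a-\sum d_i$, and every class in $U$ has a
representative of order at most $6r$.

The module $(\cD\otimes E)/\cQ^*$ is torsion-free, hence free of rank $r-s$.
The space $\cS$ lies in $\Hom_\cD((\cD\otimes E)/\cQ,\KK)$, whose dimension
over $\KK^p$ is at most $p(r-s)+u$. So $a-b\leq u$, that is,
$b\geq\sum d_i$. This gives the inequality.

Finally, an operator of order at most $6r$ that kills $\cS$ lies in $\cQ$. So
$U$ embeds in $\Hom_{\KK^p}(\cS,\KK)$, on which $\partial^p$ acts as zero.
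\end{proof}

\begin{proof}[Proof of the Proposition]
Let $\epsilon:\cD\otimes E\to V$ be the $\cD$-linear map extending the
inclusion of $E$, where $\partial$ acts on $V$ through $\nabla$. An element of
$M'$ gives a horizontal section $w$ of $V^\vee$, and an operator $Q$ takes the
value $\langle\epsilon(Q),w\rangle$ on it. Since $\cS\supset M'$, the space
$\epsilon(\cQ)$ lies in the annihilator $F^*M_{\bar\alpha}\subset V$ of
$F^*M'$. It is $\nabla$-stable. By Cartier descent it is the generic fiber of
$F^*M_c$ for a subbundle $M_c\subset M_{\bar\alpha}=E_\alpha^\vee$, of some
rank $c$. Put $\tilde V=\epsilon(\cQ^*)$ and $v=\dim\tilde V$. Then
$v\leq u+c$.

Let $\mathcal J$ be the image of $F^*\cS$ in the bundle of $(R-1)$-jets of $M$.
Let $\mathcal A$ be its annihilator in the dual bundle of differential
operators. Then
\[
\sum_{i<R}\deg S_i\leq\deg\mathcal J\leq\deg\mathcal A+O(p).
\]
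The map $\epsilon$ sends $\mathcal A$ into $(F^*M_c)(R\Delta)$. It is
generically onto, because $\cQ$ is generated in order at most $6r$ and
$\dim V=2r$. Its kernel has degree at most $O(p)$, as does every subsheaf of
the bundle of operators of order less than $R$. Thus
$\deg\mathcal A\leq p\deg M_c+O(p)$, and \eqref{eq:crude} becomes
\begin{equation}\label{eq:main}
\Phi\leq\deg N+\deg M_c+h(s-a-b)+O(1).
\end{equation}
In each case below we deduce that $\Phi\leq-\min(\mu,h-\mu)+O(1)$. This is
negative for large $p$, which is the desired contradiction.

\smallskip
\noindent\emph{Case 1: no $d_i$ is zero.} If $s=0$, then $N=M_c=0$ and
$b\geq1$, so $\Phi\leq-h+O(1)$. Suppose $s\geq1$, and let $s_2$ be the number
of $i$ with $d_i\geq2$. If $d_i=1$, then $\theta$ sends the leading coefficient
of $Q_i$ to the class of $\epsilon(Q_i)$ in $V/E$. So
$\rk\theta(N)\leq s_2+u+c$. Lemma \ref{lem:slopes} gives
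\[
\deg N\leq\mu(s+s_2+u+c)+O(1),\qquad\deg M_c\leq-\mu c+O(1).
\]
Lemma \ref{lem:ode} gives $a+b\geq2s+2s_2+u$. By \eqref{eq:main},
$\Phi\leq-(h-\mu)s+O(1)$.

\smallskip
\noindent\emph{Case 2: exactly $s_0\geq1$ of the $d_i$ are zero.} Then
$\dim(\tilde V\cap E)\geq s_0$, so $v\geq r+s_0$ by Lemma \ref{lem:flat}. Let
$N'\subset E_\alpha$ be the annihilator of $M_c$. Put $\kappa=\rk N'=r-c$ and
$\kappa'=\rk\theta(N')$. Then $u\geq v-c\geq s_0+\kappa$, and Lemma
\ref{lem:ode} gives
\[
a+b\geq2(s-s_0)+s_0+\kappa .
\]
Lemma \ref{lem:slopes} gives
\[
\deg N\leq\lambda-\mu(r-s)+O(1),\qquad
\deg M_c\leq-\lambda+\mu(\kappa+\kappa')+O(1).
\]
Substituting in \eqref{eq:main}, we get
\begin{equation}\label{eq:case2}
\Phi\leq\mu\kappa'-\mu(r-s)-h(s-s_0)-(h-\mu)\kappa+O(1).
\end{equation}

Now compose the $p$-curvature $V\to F^*M_{\bar\alpha}$ with the projection to
$F^*(M_{\bar\alpha}/M_c)=F^*N'^\vee$. By Proposition A(5) and the symmetry of
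the Kodaira-Spencer map, this composite has rank $\kappa'$. It kills
$\tilde V$, because $\partial^pU=0$. Hence $\kappa'\leq2r-v\leq r-s_0$.

If $\kappa\geq1$, then \eqref{eq:case2} gives $\Phi\leq-(h-\mu)+O(1)$. If
$\kappa=0$, then $\kappa'=0$ and it gives $\Phi\leq-\mu(r-s_0)+O(1)$. The only
remaining possibility is $\kappa=0$ and $s_0=s=r$. Then
$\deg N+\deg M_c=0$ and $a=\rk\cS>r$, so \eqref{eq:main} gives
$\Phi\leq-h+O(1)$.
\end{proof}

A stable bundle with $\chi=0$ can have sections after every twist by a line
bundle of degree zero \cite{R}. The next lemma shows that an \'etale cover
removes this obstruction.

\begin{lemma}\label{lem:theta}
Let $\cG$ be a semistable bundle with $\chi(\cG)=0$ on an ordinary curve $B$
of genus at least $2$. There are connected \'etale Galois $p$-covers
$\pi:B'\to B$, of arbitrarily large degree, such that $\pi^*\cG\otimes\eta$ is
acyclic for general $\eta\in\Pic^0(B')$.
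\end{lemma}

\begin{proof}
The bundle $W$ of Proposition A(1) has degree zero. The stack of bundles of
given rank and degree is smooth and irreducible. So there is a bundle
$\mathcal W$ on $B\times\Spec k[[z]]$, trivial on the closed fiber, such that
$\cG\otimes\mathcal W$ is acyclic on the generic fiber. Then
$h^0(\cG\otimes\mathcal W/z^l\mathcal W)$ is bounded as $l\to\infty$. This
gives an iterated extension $W'$ of trivial line bundles on $B$ with
$h^0(\cG\otimes W')<\rk W'$.

On an ordinary curve, $H^1(\cO)$ is spanned by Artin-Schreier classes. By
Proposition A(2) and induction, $W'$ becomes trivial on an \'etale Galois cover
$\pi:B'\to B$ whose group $P$ is a $p$-group. We may take $P$ as large as we
like. A $k[P]$-module has dimension at most $|P|$ times that of its
invariants. Applying this to $H^0(\pi^*(\cG\otimes W'))$ gives
\[
h^1(\pi^*\cG)=h^0(\pi^*\cG)\leq
|P|\,\frac{h^0(\cG\otimes W')}{\rk W'}<|P| .
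\]

Let $\Pi$ be the free pro-$p$ fundamental group of $B$, and let
$H=\ker(\Pi\to P)$. Put $A=H/[H,H]$ and $\Theta=\Pi/[H,H]$. The group $A$ is a
free $\ZZ_p$-module of finite rank. The group $\Theta$ is also torsion-free. To
see this, let $\gamma\in\Pi$ have finite order in $\Theta$. The open subgroup
$H_1=\langle\gamma,H\rangle$ is free, so $\gamma$ is trivial in its
abelianization. Since $H_1/H$ is cyclic, we get $\gamma\in H$, and hence
$\gamma\in[H,H]$. By Serre's theorem \cite{Se}, the torsion-free group
$\Theta$ has the same finite cohomological dimension as its open subgroup $A$.
The Noetherian local ring $k[[\Theta]]$ therefore has finite global dimension
\cite{Br}. So every finitely generated $k[[\Theta]]$-module has a finite free
resolution, and its rank over $k[[A]]$ is a multiple of $|P|$.

Let $B_l\to B'$ be the cover with group $A/p^lA$. The direct image of
$\cO_{B_l}$ is a line bundle on $B'\times\Spec k[A/p^lA]$. These are compatible
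under the trace maps, and so define a line bundle $\mathcal L$ on
$B'\times\Spec k[[A]]$, trivial on the closed fiber. The finitely generated
$k[[A]]$-module
\[
H^1(\pi^*\cG\otimes\mathcal L)=\varprojlim H^1(B_l,\cG|_{B_l})
\]
is a $k[[\Theta]]$-module. Its rank is at most $h^1(\pi^*\cG)<|P|$, so its rank
is zero. Thus $\pi^*\cG\otimes\mathcal L$ is acyclic on the generic fiber, and
the lemma follows by semicontinuity.
\end{proof}

We can now construct the surfaces.

\begin{proof}[Proof of the Theorem]
Apply Lemma \ref{lem:theta} to the direct sum of the $\cB_\alpha$, with
$\alpha$ moving. The resulting curve $B'$ is ordinary. We keep the same names
for bundles pulled back to $B'$. Since the cover is \'etale,
$\cB_\alpha=F_*M_{\alpha^p}/M_\alpha$ on $B'$ as well. The $2$-power torsion is
dense in $\Pic^0(B')$. So there are a power $q\geq4$ of $2$ and a $q$-torsion
line bundle $\eta$ such that every $\cB_\alpha\otimes\eta$ is acyclic. Let
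$G=(\ZZ/q)^m$, and identify $G_0$ with $G[4]$.

Fix any integer $w\geq m$ and a surjection
$\iota:\{1,\dots,w\}\to\{1,\dots,m\}$. Consider $w$-tuples of triples
\[
(x_l,y_l,A_l)\in B'\times B'\times\Pic^0(B'),\qquad
A_l^q\cong\cO(x_l-y_l).
\]
They form an irreducible variety, because the pullback of
$[q]:\Pic^0(B')\to\Pic^0(B')$ to an Abel-Jacobi curve is connected. Choose a
general tuple. Each triple defines a $\ZZ/q$-cover of $B'$. Adding these
covers, with the $l$th placed in the $\iota(l)$th factor, we get a connected
$G$-cover $\tilde B\to B'$. Put
\[
X_0=(\cX\times_B\tilde B)/G_0,
\]
where $G_0$ acts antidiagonally.

This action is free. Indeed, the inertia groups on $\tilde B$ are coordinate
subgroups of $G$. The fibers of $\cX$ at the branch points are smooth, and
their inertia groups are generated by elements of $I$, which lie in no
coordinate subgroup. So $X_0$ has only singularities of type $A$. It is a
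$G$-cover of $C\times B'$, and so contains no rational curves. Its minimal
resolution $X$ is therefore a minimal surface of general type, and
$H^i(\cO_X)=H^i(\cO_{X_0})$.

\smallskip
\noindent\emph{Ordinarity.} Let $\psi$ be a character of $G$, with restriction
$\alpha$ to $G_0$. Let $0\leq a_l<q$ be its exponent on the $\iota(l)$th
factor. The $\psi$-part of $\cO_{X_0}$ is $L_\alpha^{-1}\otimes A_\psi^{-1}$,
where
\[
A_\psi=\bigotimes_{a_l\neq0}A_l^{a_l}(y_l).
\]
The Frobenius map $A_\psi^{-p}\to A_{\psi^p}^{-1}$ has divisor
\[
\sum_{a_l\neq0}\Bigl(\lfloor pa_l/q\rfloor x_l+
(p-1-\lfloor pa_l/q\rfloor)y_l\Bigr).
\]
These formulas make sense for every tuple. We must show that Frobenius is
bijective from the cohomology of the $\psi$-part to that of the $\psi^p$-part.
The dimensions of these groups do not depend on the tuple, so this is an open
condition. By irreducibility we may check it at a single tuple, which is
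allowed to depend on $\psi$.

Take $x_l=y_l$ for all $l$, these being distinct points with ordinary fibers.
The $A_l$ may then be any $q$-torsion bundles. Let $\Xi$ be the sum of the
$x_l$ with $a_l\neq0$.

Suppose $\alpha$ is moving. Then some $a_l$ is odd, so we can choose the $A_l$
with $A_\psi^{-1}=\eta(-\Xi)$. The map in question is induced on cohomology by
\[
M_\alpha\otimes\eta(-\Xi)\to F_*(M_{\alpha^p}\otimes\eta^p(-\Xi)).
\]
Frobenius is bijective on the fibers over $\Xi$, so the cokernel of this
inclusion is $\cB_\alpha\otimes\eta$. This is acyclic, as required.

Suppose $\alpha^2=1$, and take all $A_l$ trivial. By the K\"unneth formula we
need Frobenius to be bijective on $H^*(C,\tau_\alpha^{-1})$ and on
$H^*(B',\cO(-\Xi))$. This holds because $\tilde C$ and $B'$ are ordinary. We
have proved (i).

\smallskip
\noindent\emph{Hodge numbers.} Let $B''=\tilde B/G_0$ and $q_X=g+g(B'')$.
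Characters with $\alpha$ moving contribute nothing to $H^1(\cO_X)$, since
$\mu_{\max}(M_\alpha)<0$ and $\deg A_\psi\geq0$. The K\"unneth formula for the
other characters gives $h^{0,1}=q_X$.

Now let $\omega$ be a global $1$-form on $X$. It is closed, since $X$ is
ordinary. Pull it back to $\cX\times_B\tilde B$ and restrict it to the fibers
over $\tilde B$. We obtain a horizontal section of the Hodge bundle. Its moving
components vanish by Lemma \ref{lem:flat}. The other components are regular
sections of trivial bundles, so they are constant. By $G_0$-invariance the
section comes from a form on $C$. After subtracting that form, $\omega$
vanishes on the fibers and so comes from $B''$. Hence $h^{1,0}=q_X$.

As $X$ maps onto $C\times B''$, we obtain
\[
2q_X\leq b_1\leq h^1_{\rm dR}\leq h^{1,0}+h^{0,1}=2q_X .
\]
The equality $b_1=h^1_{\rm dR}$ shows that $H^2_{\rm cris}$ is torsion-free,
and then so is $H^3_{\rm cris}$ by duality. The Hodge numbers add up to $b_i$
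in degrees $1$ and $3$. By the Euler characteristic they also do so in degree
$2$. This proves (ii).

\smallskip
\noindent\emph{Chern numbers.} The fibers of $\cX\to B$ have genus
$\gamma$, where $\gamma-1=4^m(g-1+n/2)$. Let $\delta$ be the number of their
nodes, with a node $z_1z_2=t^l$ counted $l$ times. Put
$D=\sum_{i\in I}(\Gamma_i+\Sigma_i)$. Two components of $D$ meeting with
multiplicity $l$ contribute at most $4^ml$ to $\delta$. By \eqref{eq:int},
\begin{align*}
K_{\cX/B}^2&=4^m(K_C+\tfrac12D)^2
=4^mnpd\left(\tfrac32(g-1)+n-\tfrac12\right)+O(1),\\
\delta&\leq4^m\cdot4n^2pd .
\end{align*}
By the Hurwitz formula, $g(\tilde B)-1=|G|\,|P|\,h'$, where
\[
h'=h+\frac{w(1-1/q)}{|P|}.
\]
The ratio $c_1^2/c_2$ is unchanged by \'etale covers. The usual formulas for a
semistable fibration therefore give
\[
\frac{c_1^2(X)}{c_2(X)}=2+\frac{K_{\cX/B}^2-2\delta}{\delta+4(\gamma-1)h'} .
\]
At $h'=h$, the right side tends to $2+3/x$ if we let $p\to\infty$ and then
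$g\to\infty$. Since $2+3/x>5-\varepsilon$, we may fix $g$, and then $p_0$, so
that this value exceeds $5-\varepsilon$ for all $p\geq p_0$. Fix such a $p$.
The right side decreases to $2$ as $h'\to\infty$. The values of $h'$ are dense
in $[h,\infty)$, because $|P|$ can be arbitrarily large and $w\geq m$ is
arbitrary. So the ratios are dense in $[2,5-\varepsilon]$.

Finally, put $\tilde h=(g(\tilde B)-1)/4^m\geq1$. Then
$c_2(X)\geq4(\gamma-1)\tilde h$ and $b_1\leq2(g+1+\tilde h)$. Hence
$b_1/c_2\leq2\cdot4^{-m}<\varepsilon$, which is (iii).
\end{proof}

Combining the Theorem with Langer's result \cite{L}, we obtain:

\begin{corollary*}
Let $A<5$ and $A'$ be real numbers. In every sufficiently large characteristic
there are ordinary minimal surfaces of general type, with torsion-free
crystalline cohomology, such that $c_1^2>Ac_2+A'b_1$. In particular the
constant $5$ in \eqref{eq:five} cannot be lowered. The surfaces with
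$c_1^2>3c_2$ do not lift to $W_2(k)$.
\end{corollary*}

\paragraph{\bf Future Considerations:}
We have not made $p_0$ explicit, and our argument says nothing about small
characteristics. The ratio $5$ is approached only as $p\to\infty$, and it would
be interesting to know the supremum for a fixed $p$. Our surfaces are
irregular, and we do not know whether there are simply connected examples.
Joshi's question \cite{Jo} of whether the term $6b_1$ can be removed from
\eqref{eq:five} for ordinary surfaces also remains open.

\end{document}
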